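# A short proof of Engbers' theorem on $H$-colorings and minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engbers proved sharp upper bounds on the number of homomorphisms to a fixed graph $H$ from an $n$-vertex graph of minimum degree $1$ or $2$. We give a short, self-contained proof, including all cases of equality. For minimum degree $2$, the proof rests on one Cauchy–Schwarz estimate for walks, an induction, and Jensen's inequality. The same argument gives Engbers' result for larger minimum degree $\delta$, and lowers its threshold from $n\ge c_H^{\,\delta}$ to $n>c_H\delta$.

## 1. Introduction

All graphs are finite. The graph $G$ is simple. The fixed graph $H$ may have loops and has no isolated vertices. Its $q\ge1$ vertices are called *colors*. A loop adds one to the degree $d(x)$, and $\Delta$ is the maximum degree of $H$. A *coloring* of $G$ is a homomorphism $G\to H$, and $\hom(G)$ is the number of colorings.

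If $H$ is complete with a loop at every vertex, then every $n$-vertex graph has $q^n$ colorings. **We exclude this trivial $H$ throughout.** Put
$$
h(t)=\sum_{x\in V(H)}d(x)^{t-1},\qquad
\mu=\max\{\hom(C_3)^{1/3},\ \hom(C_4)^{1/4}\}.
$$
Thus $h(n)=\hom(K_{1,n-1})$, $h(2)=\hom(K_2)$, and $\mu\ge1$.

**Theorem 1.** *If $G$ has $n\ge2$ vertices and minimum degree at least $1$, then*
$$\hom(G)\le\max\{h(2)^{n/2},\,h(n)\},$$
*with equality only if $G$ is a perfect matching or a star. The two terms compare as follows.*

*(a) If $h(2)\ge\Delta^2$, then $h(n)<h(2)^{n/2}$ for all $n\ge3$.*

*(b) If $h(2)<\Delta^2$, there is a least integer $n_0\ge3$ with $h(n_0)>h(2)^{n_0/2}$. Then $h(n)>h(2)^{n/2}$ for all $n\ge n_0$, and $h(n)<h(2)^{n/2}$ for $2<n<n_0-1$.*

**Theorem 2.** *Suppose $\mu\ge\Delta$. If $G$ has $n$ vertices and minimum degree at least $2$, then $\hom(G)\le\mu^n$. Equality holds exactly when every component of $G$ is a cycle $C_k$ with $k\in\{3,4\}$ and $\hom(C_k)=\mu^k$.*

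**Theorem 3.** *Suppose $\mu<\Delta$, and put*
$$
\theta=\sqrt{\mu/\Delta},\qquad
c_H=\frac{\ln\Delta}{\ln(1/\theta)}\left(1+\frac{\Delta\ln q}{1-\theta}\right).
$$
*If $G$ has minimum degree at least $\delta\ge2$ and has $n>c_H\delta$ vertices, then $\hom(G)\le\hom(K_{\delta,n-\delta})$, with equality only for $G=K_{\delta,n-\delta}$.*

Together these give the main result of Engbers [1]: for $\delta\in\{1,2\}$ and large $n$, every $n$-vertex graph of minimum degree $\delta$ satisfies
$$
\hom(G)\le\max\left\{\hom(K_{\delta+1})^{\frac n{\delta+1}},\ \hom(K_{\delta,\delta})^{\frac n{2\delta}},\ \hom(K_{\delta,n-\delta})\right\}.
$$
More precisely, Theorem 1 is [1, Theorem 1.4]. Theorem 2 and the case $\delta=2$ of Theorem 3 make up [1, Theorem 1.5].

### Previous work

The proof for $\delta=2$ in [1] imports a structure theorem for edge-minimal graphs and rearranges the resulting decomposition. It then proves separate lemmas for short and long paths and runs a stability argument in several stages. The equality case involves six configurations, five of which are left to the reader.

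A separate argument with maximum matchings [1, Theorem 1.6] shows that $K_{\delta,n-\delta}$ is the unique maximizer when $h(2)<\Delta^2$ and $n\ge c^{\delta}$, where $c=c(H)$. Under a further hypothesis on $H$, it needs only $n\ge c\delta^2$. For independent sets, Cutler and Radcliffe [2] obtained the full range $n\ge2\delta$.

Later papers adapted the stability argument to related families:

- Engbers and Galvin [3] treated $2$-connected $G$.
- Engbers [4] treated connected $G$ and connected non-regular $H$. This is the simplest version of the argument that I know.
- Guggiari and Scott [5] treated connected $G$ and all $H$ for $\delta\ge3$, using the Erdős–Pósa theorem. They also showed that the three-term bound above can fail for every $\delta\ge3$.

None of these results contains the theorem for $\delta=2$. Each uses the short-path lemma of [1], a separate bound on path lengths, and a pigeonhole argument that finds a large complete bipartite subgraph.

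Engbers [6] gives further conditions on $H$ under which $K_{\delta,n-\delta}$ is extremal for large $n$. I have seen only its abstract, and I claim no novelty for the qualitative form of Theorem 3.

### What is new

The main contribution is the proof.

1. One inequality, Lemma 4(ii), replaces both path lemmas. Its saving grows with the length of the path, so path lengths never have to be bounded.
2. This gives a bound in terms of the vertex cover number, Lemma 5. It needs neither edge-minimality nor connectivity, and it supplies both the rough and the precise estimate.
3. One application of Jensen's inequality replaces the search for a complete bipartite subgraph.

The explicit linear threshold in Theorem 3 is also new, to my knowledge. Its order in $\delta$ is optimal, since $K_{\delta,n-\delta}$ has minimum degree $\delta$ only when $n\ge2\delta$.

I retain from [1] the trace estimate for cycles, the lower bound on $\hom(K_{\delta,n-\delta})$, and the use of star forests and convexity for $\delta=1$. Repeatedly coloring a cycle or a path of uncolored vertices comes from [4]. The Jensen step is in the spirit of standard entropy bounds, such as the overprediction lemma of [7]. No result from these papers is assumed below.

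## 2. Walks in $H$

Let $A$ be the adjacency matrix of $H$. Let $\lambda$ be the largest absolute value of an eigenvalue of $A$, which is also its operator norm.

**Lemma 4.**

*(i) We have $\lambda<\mu$. Also $\hom(C_k)\le\mu^k$ for all $k\ge3$, with strict inequality for $k\ge5$.*

*(ii) For all colors $x,y$ and all $k\ge1$, we have $A^{k+1}(x,y)\le\Delta\lambda^{k-1}$.*

*(iii) If $\lambda<\Delta$, then adding an edge inside one side of a complete bipartite graph strictly decreases its number of colorings.*

*Proof.* (i) We have $\lambda^4\le\operatorname{tr}A^4=\hom(C_4)\le\mu^4$. Equality in the first step would mean that $A$ has rank one. A symmetric $0/1$ matrix of rank one with no zero row is the all-ones matrix, which we excluded. So $\lambda<\mu$. The cycle bound holds by definition for $k=3,4$. For $k\ge5$,
$$\hom(C_k)=\operatorname{tr}A^k\le\lambda^{k-4}\operatorname{tr}A^4<\mu^k.$$

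(ii) The column $a_x$ of $A$ has squared length $d(x)\le\Delta$. By Cauchy–Schwarz,
$$A^{k+1}(x,y)=\langle a_x,A^{k-1}a_y\rangle\le\Delta\lambda^{k-1}.$$

(iii) Take a color $x$ of degree $\Delta$. By (ii), $A^3(x,x)<\Delta^2$, so $x$ has neighbors $y,z$, possibly equal, that are not adjacent. Let $uv$ be the new edge. Give $u$ the color $y$, the rest of its side the color $z$, and the other side the color $x$. The new edge destroys this coloring. ∎

## 3. Proof of Theorem 3

In this section $\mu=\theta^2\Delta$ with $0<\theta<1$. Write $\tau(F)$ for the minimum size of a *vertex cover* of $F$, that is, a set of vertices meeting every edge.

**Lemma 5.** *Let $G$ have $n$ vertices and minimum degree at least $2$, and let $Y\subseteq V(G)$. Every map $Y\to V(H)$ extends to at most*
$$\Delta^{n-|Y|}\,\theta^{\tau(G-Y)}$$
*colorings of $G$.*

*Proof.* We use induction on $n-|Y|$. If $G-Y$ has no edges, each of its vertices has a neighbor in $Y$, and so has at most $\Delta$ possible colors.

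Otherwise we find a nonempty set $W$ of $k$ vertices outside $Y$ that can be colored in at most $(\theta\Delta)^k$ ways.

- If $G-Y$ contains a cycle, take its vertices. Lemma 4(i) gives at most $\mu^k\le(\theta\Delta)^k$ ways.
- If $G-Y$ is a forest, take a longest path in it. This has $k\ge2$ vertices. Its ends are leaves of $G-Y$, so each has a neighbor in $Y$. If these neighbors have colors $x$ and $y$, the number of ways is at most
$$A^{k+1}(x,y)\le\Delta\mu^{k-1}=\theta^{2k-2}\Delta^k\le(\theta\Delta)^k.$$

Now apply the induction hypothesis to $Y\cup W$, and use $\tau(G-Y-W)\ge\tau(G-Y)-k$. ∎

*Proof of Theorem 3.* Call a $\delta$-tuple of colors *full* if its entries have $\Delta$ common neighbors. Let $s$ be the number of full tuples. Repeating a color of degree $\Delta$ shows that $s\ge1$.

Let $G\ne K_{\delta,n-\delta}$ have $n$ vertices and minimum degree at least $\delta$, and suppose that $Z:=\hom(G)\ge\hom(K_{\delta,n-\delta})$. We show that $n\le c_H\delta$. Coloring the side of size $\delta$ in $K_{\delta,n-\delta}$ with full tuples gives
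$$Z\ge s\Delta^{n-\delta}.\tag{1}$$

Let $S$ be a minimum vertex cover of $G$, of size $\tau$, and let $I=V(G)\setminus S$. The set $I$ is nonempty, and each $v\in I$ has a set $Y_v\subseteq S$ of $\delta$ neighbors. If $\tau=\delta$, then $G$ is $K_{\delta,n-\delta}$ with extra edges, contrary to Lemma 4(iii). So $\tau>\delta$. Lemma 5 with $Y=\varnothing$ gives $\Delta^{n-\delta}\le Z\le\Delta^n\theta^\tau$. Hence
$$\delta<\tau\le\frac{\delta\ln\Delta}{\ln(1/\theta)}.\tag{2}$$

For a coloring $f$ of $G$, let $b(f)$ be the number of $v\in I$ for which the tuple of colors on $Y_v$ is not full. We estimate the mean of $b$ over a uniformly random coloring in two ways.

First, $\tau(G-Y_v)\ge1$ because $\tau>\delta$. By Lemma 5 and (1), at most $s\theta\Delta^{n-\delta}\le\theta Z$ colorings put a full tuple on $Y_v$. Summing over $v\in I$ gives
$$\mathbb E\,b\ge(1-\theta)(n-\tau).\tag{3}$$

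Second, $b(f)$ depends only on the colors on $S$. A map $S\to V(H)$ with value $b$ has at most
$$(\Delta-1)^b\Delta^{n-\tau-b}\le e^{-b/\Delta}\Delta^{n-\tau}$$
extensions. There are $q^\tau$ maps $S\to V(H)$, so Jensen's inequality and (1) give
$$
e^{\mathbb E b/\Delta}\le\mathbb E\,e^{b/\Delta}\le\frac{q^\tau\Delta^{n-\tau}}{Z}\le q^\tau.\tag{4}
$$

By (3) and (4), $(1-\theta)(n-\tau)\le\tau\Delta\ln q$. Together with (2), this yields $n\le c_H\delta$. ∎

## 4. Proof of Theorem 2

Both sides of the inequality are multiplicative over components, so assume that $G$ is connected. Given a nonempty subgraph $F$ with $|F|$ vertices, color $F$ first. Then color the other vertices one at a time, each after one of its neighbors. This shows that
$$\hom(G)\le\hom(F)\,\Delta^{n-|F|}.\tag{5}$$
Taking $F$ to be a cycle, and using Lemma 4(i) and $\Delta\le\mu$, gives $\hom(G)\le\mu^n$.

Suppose that equality holds and that $G$ is neither $C_3$ nor $C_4$. By (5) and Lemma 4(i), $G$ has no cycle of length at least $5$. Thus $G$ is not itself a cycle, so a shortest cycle, being chordless, misses a vertex. Applying (5) to this cycle forces $\mu=\Delta$, and hence $\lambda<\Delta$. By (5), any subgraph $F$ with $\hom(F)<\Delta^{|F|}$ now gives a contradiction.

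*Suppose $G$ contains a $4$-cycle.* Let $F$ consist of this cycle and one more edge meeting it. If that edge is a chord, Lemma 4(iii) gives $\hom(F)<\hom(C_4)\le\Delta^4$. Otherwise
$$\hom(F)=\sum_x A^4(x,x)\,d(x)<\Delta\operatorname{tr}A^4\le\Delta^5.$$
The inequality is strict because every $A^4(x,x)$ is positive and some $d(x)<\Delta$: a regular $H$ would have $\lambda=\Delta$.

*Suppose every cycle of $G$ is a triangle.* Let $v_1\dots v_k$ be a longest path. Each end has a second neighbor on the path, so $v_1v_3$ and $v_{k-2}v_k$ are edges. We have $k\ge5$, since $k=3$ would give $G=C_3$ and $k=4$ would give a $4$-cycle. Let $F$ be the path together with these two edges. Color the first triangle, then the path up to $v_{k-2}$, and then the last two vertices. By Lemma 4(ii),
$$\hom(F)\le\mu^3\cdot\Delta^{k-5}\cdot\Delta\lambda<\Delta^k.$$

So equality requires $G=C_3$ or $G=C_4$, which gives the stated characterization. ∎

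## 5. Proof of Theorem 1

For $M>0$ and real $t$, put
$$r_M(t)=\frac{h(t)}{M^t}=\sum_x\frac1{d(x)}\left(\frac{d(x)}M\right)^t.$$
This function is strictly convex unless every $d(x)=M$, in which case it is the constant $q/\Delta>1$. Therefore
$$r_M(a)\le1\ \text{ and }\ r_M(b)\le1\quad\Longrightarrow\quad r_M(t)<1\ \text{ for }a<t<b.\tag{6}$$

First take $M=h(2)^{1/2}$, so that $r_M(2)=1$. If $M\ge\Delta$, then $r_M$ is nonincreasing, and (6) gives (a). If $M<\Delta$, then $r_M(t)\to\infty$, so $n_0$ exists. By (6), $r_M(t)<1$ for $2<t<n_0-1$. Also $r_M(n)>1$ for $n>n_0$, since otherwise (6) would give $r_M(n_0)<1$. This proves (b).

Now define $M$ by $M^n=\max\{h(2)^{n/2},h(n)\}$, so that $r_M(2)\le1$ and $r_M(n)\le1$. Let $F$ be an edge-minimal spanning subgraph of $G$ with no isolated vertices. Every edge of $F$ has an end of degree one, so $F$ is a disjoint union of stars, of orders $n_i\in[2,n]$. By (6),
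$$\hom(G)\le\hom(F)=\prod_i h(n_i)\le M^n.$$

If equality holds, then every $n_i\in\{2,n\}$, so $F$ is a perfect matching or a star with $n\ge3$. Suppose that $G$ has an edge $uv$ outside $F$.

- If $F$ is a matching, give $u$ and $v$ nonadjacent colors, possibly equal. This extends to a coloring of $F$ that is not a coloring of $G$.
- If $F$ is a star with $n\ge3$, then $h(n)=M^n\ge h(2)^{n/2}$. By (a), $\lambda^2\le\operatorname{tr}A^2=h(2)<\Delta^2$, so Lemma 4(iii) applies.

In both cases $\hom(G)<\hom(F)$, a contradiction. Hence $G=F$. ∎

## 6. Two remarks

**Engbers' theorem for general $\delta$.** For $k\ge2$ we have $\operatorname{tr}A^k\le(\operatorname{tr}A^2)^{k/2}$, so $\mu\le h(2)^{1/2}$. The hypothesis $h(2)<\Delta^2$ of [1, Theorem 1.6] therefore implies $\mu<\Delta$. Thus Theorem 3, with Theorem 1(b) for $\delta=1$, gives both parts of that theorem with a threshold linear in $\delta$.

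**Weights.** As in [1], one may give each color a weight $w_x>0$ and each coloring $f$ the weight $\prod_v w_{f(v)}$. Scale so that every $w_x\ge1$, read all counts of colors, tuples and colorings as total weights, and sample colorings in proportion to weight. The proofs then need two changes.

1. Traces and eigenvalues refer to the matrix $B(x,y)=\sqrt{w_xw_y}\,A(x,y)$. The quantity $A^{k+1}(x,y)$ becomes $\langle a_x,B^{k-1}a_y\rangle$, where $a_x(z)=\sqrt{w_z}\,A(x,z)$. We still have $\|a_x\|^2=d(x)$.
2. Choose $\eta>0$ so that every set of colors of weight less than $\Delta$ has weight at most $e^{-\eta}\Delta$. Use $\eta b$ in place of $b/\Delta$ in deriving (4). The term $\Delta\ln q$ in $c_H$ becomes $\eta^{-1}\ln q$.
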